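\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Post-selected Quantum Logarithmic Space\\ with Arbitrary and Miscalibrated Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall, Nishimura and Yakary{\i}lmaz proved that $\mathsf{PostBQL}=\PL$, and Tani extended this identity to unitary and one-clean-qubit computation. Both results use specially chosen gates that are applied without error. We prove that the identity holds for every finite universal gate set, even when each gate suffers from an unknown static unitary error of small constant size, which may differ from one location to another. This remains true for unitary circuits with one clean qubit and one post-selection. The main tool is a compiler that runs in logarithmic space, adds no qubits, and reaches exponentially small error, up to a local change of basis, without knowing the gates it is correcting. We also show that, when post-selection takes place at the end, errors that vary in time cannot be tolerated unless $\PL=\mathsf{BQL}$.
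\end{abstract}

\section{Introduction}

\paragraph{Post-selection in logarithmic space.}
A computation with post-selection is judged only on the runs in which a designated event occurs, however rare that event may be. Aaronson~\cite{Aar05} characterized its power in quantum polynomial time by the identity $\mathsf{PostBQP}=\mathsf{PP}$. Le Gall, Nishimura and Yakary{\i}lmaz~\cite{LNY21} proved the logarithmic-space analogue $\mathsf{PostBQL}=\PL$, where $\PL$ is unbounded-error probabilistic logarithmic space. Tani~\cite{Tan22} then showed that all measurements and post-selections can be moved to the end, that one clean qubit suffices, and that the same holds for larger space bounds. To our knowledge, this is the strongest form of the identity known so far.

\paragraph{The choice of gates.}
The algorithms of \cite{LNY21,Tan22} detect an exponentially small bias by making amplitudes cancel, and the event they post-select has exponentially small probability. They use particular gates with algebraic entries, and their analysis needs these gates to be exact, or at least accurate to within $2^{-\mathrm{poly}(n)}$.

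In polynomial time this requirement is harmless. The Solovay--Kitaev theorem translates between gate sets at such accuracy~\cite{Kup15,BG21}, and fault tolerance copes with imperfect gates~\cite{FT16,HWM25}. Used at this accuracy, both tools take polynomial space. In particular, the space-efficient Solovay--Kitaev theorem of van Melkebeek and Watson~\cite{MW12}, which is invoked in \cite{Tan22} in connection with the choice of gates, uses space $O(\log(1/\varepsilon))$ for accuracy $\varepsilon$. In logarithmic space it thus gives inverse-polynomial accuracy, which does not control probabilities conditioned on an exponentially rare event. A recent gate-set independence result of Tupker~\cite{Tup26}, for one-sided error, concerns gate sets that implement the standard gates exactly. None of these results shows that $\mathsf{PostBQL}=\PL$ survives an arbitrary change of universal gate set, or an error in the gates.

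\paragraph{Our results.}
We show that it survives both. For a gate set $G$ and $\eta\ge0$, let $\mathsf{PostBQL}[G,\eta]$ be the class of languages decided by logarithmic-space post-selecting circuits over $G$ that remain correct under every \emph{$\eta$-miscalibration}. This means that each gate, at each location, is replaced by an unknown unitary within distance $\eta$, and that the same unitary is applied whenever the gate is used at that location. The classes $\mathsf{PostBQ_UL}[G,\eta]$ and $\mathsf{PostBQ_1L}[G,\eta]$ are the unitary and one-clean-qubit versions, both with a single post-selection. Section~\ref{sec:prelim} gives the definitions.

\begin{mainthm}
For every finite universal gate set $G$ there is a constant $\eta_0>0$ such that, for all $0<\eta\le\eta_0$,
\[
\mathsf{PostBQL}[G,\eta]=\mathsf{PostBQ_UL}[G,\eta]=\mathsf{PostBQ_1L}[G,\eta]=\PL .
\]
If the entries of the gates of $G$ are algebraic, this also holds for $\eta=0$.
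\end{mainthm}

The case $\eta=0$ says that the bounded-error identities of \cite{LNY21,Tan22} are independent of the gate set. The case $\eta>0$ lowers the accuracy required of the hardware from exponentially small to constant. The set $G$ need not be closed under inverses, and for $\eta>0$ its entries may be arbitrary complex numbers. Some condition on the entries is needed for $\eta=0$, because one exact rotation angle can encode an undecidable set~\cite{ADH97}.

The errors that we allow are unitary and static, and state preparation and measurement are assumed exact. Section~\ref{sec:related} shows that the static assumption cannot be dropped for unitary circuits unless $\PL=\mathsf{BQL}$. We make no attempt to optimize $\eta_0$ or the polynomial running time.

\paragraph{Overview of our techniques.}
One kind of miscalibration cannot be removed by any sequence of gates: all gates may be conjugated by the same product of local unitaries. We call such a change of basis a \emph{frame}. The proof shows that every other error can be removed, and that the frame does no harm. It has three parts.

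First, we write a $\PL$ computation as an ideal circuit that acts on one designated qubit as the identity, apart from a tiny term that carries the answer (Section~\ref{sub:ideal}). The identity looks the same in every frame, so post-selecting on a flip of this qubit isolates the tiny term. This part combines the path summation of \cite{LNY21}, Newman's product~\cite{New64} as used in \cite{BRS95}, the counter of \cite{Tan22}, and a variant of the one-clean-qubit circuit of Fujii et al.~\cite{FKMNTT}.

Second, we construct fixed gate sequences that turn $\varepsilon$-accurate versions of a universal set of gates into $O(\varepsilon^2)$-accurate versions of the same gates, in a slightly different frame (Section~\ref{sub:compiler}). Iterating them $O(\log n)$ times gives exponential accuracy. Since the sequences do not depend on the errors, the compiler does no numerical work and stores only a constant number of bits per level.

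The closest earlier work is that of Bouland and Giurgic\u{a}-Tiron~\cite{BG21}. Building on \cite{SCHL16,BO18}, they found self-correcting sequences for the identity and for inverses, and used them inside the Solovay--Kitaev algorithm, which computes with the actual matrices. Our Lemma~\ref{lem:inverse} is their result, proved here by Eulerian decoupling~\cite{VK03}. We also use the averaging argument by which Grove, Karcher and Ruh~\cite{GKR74} and Kazhdan~\cite{Kaz82} correct approximate representations, and the Clifford hierarchy~\cite{GC99}. The new step is to carry out the averaging, including its division, by a fixed sequence of the faulty gates themselves. Composite pulses of arbitrary order are known as well, but those we are aware of assume a special form of error~\cite{BHC04}, accurate one-qubit gates~\cite{CK17}, or continuously adjustable controls~\cite{KLV10}.

Third, we analyze the compiled circuit in an unknown frame (Section~\ref{sub:analysis}).

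\section{Preliminaries}\label{sec:prelim}

\subsection{Unbounded-error logarithmic space}

We write $n=|x|$, and $L(x)\in\{0,1\}$ for the indicator of $x\in L$. A function is in $\mathsf{GapL}$ if it is the number of accepting paths minus the number of rejecting paths of a polynomial-time logarithmic-space nondeterministic Turing machine (NTM). We use two known facts \cite{Jung85,AO96}.
\begin{itemize}
\item For every $L\in\PL$ there is $\Delta\in\mathsf{GapL}$ with $\Delta(x)\ge1$ for $x\in L$ and $\Delta(x)\le-1$ for $x\notin L$.
\item $\mathsf{GapL}$ is closed under addition, subtraction, and products of polynomially many uniformly indexed factors.
\end{itemize}
As in \cite{LNY21}, the classes $\mathsf{BQL}$ and $\mathsf{PostBQL}$ without parameters are defined by classically controlled quantum Turing machines (QTMs) with algebraic amplitudes, running in polynomial time and logarithmic space.

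\subsection{Gates}

Unitaries are considered up to a global phase, with the distance
\[
d(U,U')=\min_{\phi}\|U-e^{i\phi}U'\|,
\]
where $\|\cdot\|$ is the operator norm. This is a bi-invariant metric on the projective unitary group $\PU(2^j)$, and it is subadditive under products and tensor products. Replacing a unitary by one at distance $\varepsilon$ changes the probability of any event by at most $2\varepsilon$.

A \emph{gate set} $G$ is a finite set of unitaries, each of which may be applied to any ordered tuple of distinct qubits of the right length. It is \emph{universal} if, for some $k\ge2$, the $k$-qubit circuits over $G$ are dense in $\PU(2^k)$. We fix such a $k$. Since every unitary is a product of two-qubit unitaries, the $2k$-qubit circuits are then dense in $\PU(2^{2k})$.

Let $H$ be the Hadamard gate, $X$ the NOT gate, $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$, and $\CS=\mathrm{diag}(1,1,1,i)$. The Toffoli gate is an exact circuit over $H$, CNOT and $\CS^{\pm1}$, because $(-1)^{abc}=i^{(a+b-(a\oplus b))c}$ for bits $a,b,c$. A NOT gate with $c$ controls is an exact circuit of $O(c)$ Toffoli gates with one \emph{borrowed} qubit, whose state is arbitrary and is restored \cite[Section~7]{Bar95}.

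\subsection{Post-selecting circuits and miscalibration}

A \emph{post-selecting circuit} over $G$ starts with all qubits in $\ket0$. It applies gates from $G$, measurements in the computational basis, and post-selections, and finally it measures an output qubit. A post-selection is a measurement of one qubit after which runs with outcome $0$ are discarded. The circuit is \emph{unitary} if it only applies gates, then post-selects one qubit, and then measures a different qubit as the output. A \emph{one-clean-qubit} circuit is a unitary circuit in which the post-selected qubit starts in $\ket0$ and all other qubits start maximally mixed.

A family $\{Q_x\}$ is a \emph{logarithmic-space family} if $Q_x$ has $O(\log n)$ qubits and is printed on input $x$ by a deterministic machine in space $O(\log n)$. In particular, $Q_x$ has polynomial size.

An \emph{$\eta$-miscalibration} assigns to every gate $g\in G$ and every tuple $\tau$ of qubits a unitary $\tilde g_\tau$ on those qubits with $d(\tilde g_\tau,g)\le\eta$. Every application of $g$ to $\tau$ is then executed as $\tilde g_\tau$. The unitaries $\tilde g_\tau$ need not be related to each other in any way.

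A language $L$ is in $\mathsf{PostBQL}[G,\eta]$ if there is a logarithmic-space family over $G$ with the following property. For every $x$ and every $\eta$-miscalibration, the post-selections of $Q_x$ all succeed with positive probability, and conditioned on this the output equals $L(x)$ with probability at least $2/3$. Restricting to unitary circuits gives $\mathsf{PostBQ_UL}[G,\eta]$, and using one-clean-qubit circuits gives $\mathsf{PostBQ_1L}[G,\eta]$. All three classes can only shrink as $\eta$ grows.

\section{Main Result}

The Main Theorem follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. The upper bound is a short reduction to the known case.

\begin{theorem}\label{thm:upper}
If $\eta>0$, or if $G$ has algebraic entries, then $\mathsf{PostBQL}[G,\eta]$, $\mathsf{PostBQ_UL}[G,\eta]$ and $\mathsf{PostBQ_1L}[G,\eta]$ are contained in $\PL$.
\end{theorem}
\begin{proof}
Unitaries with algebraic entries are dense: take the Cayley transforms of Hermitian matrices over $\mathbb{Q}(i)$. In both cases we can therefore choose, for each $g\in G$, an algebraic unitary within distance $\eta$ of $g$. This choice is an $\eta$-miscalibration, so the circuit family is correct for it. A post-selecting QTM can generate the circuit and execute it with these gates, using coin flips to prepare maximally mixed qubits. Hence the language is in $\mathsf{PostBQL}$, which is contained in $\PL$ by \cite[Theorem~1]{LNY21} and \cite{Wat03}.
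\end{proof}

\begin{theorem}\label{thm:lower}
For every universal gate set $G$ there is $\eta_0>0$ such that
\[
\PL\subseteq\mathsf{PostBQ_UL}[G,\eta_0]\cap\mathsf{PostBQ_1L}[G,\eta_0].
\]
The same circuits serve for both classes. Their post-selection succeeds with probability at least $2^{-\mathrm{poly}(n)}$, and their conditional error is at most $1/8$.
\end{theorem}

The next three subsections prove Theorem~\ref{thm:lower}. Fix $L\in\PL$ and an input $x$, and put $z^*=L(x)$.

\subsection{The ideal circuit}\label{sub:ideal}

We first encode the answer in the relative size of two amplitudes.

\begin{lemma}\label{lem:amplitudes}
One can compute in logarithmic space an integer $N=n^{O(1)}$ and a circuit $V$ over $\{X,\mathrm{CNOT},\mathrm{Toffoli},H\}$ with the following properties. It acts on a qubit $o$ and on $m=O(\log n)$ work qubits, where $k$ divides $m$. It has the form $V=\sum_{z\in\{0,1\}}\proj{z}_o\otimes V_z$. The real numbers $\alpha_z=\bra{0^m}V_z\ket{0^m}$ satisfy
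\[
2^{-N}\le\alpha_{z^*}^2\le\tfrac12
\qquad\text{and}\qquad
\alpha_{1-z^*}^2\le 2^{-m-12}\,\alpha_{z^*}^2 .
\]
\end{lemma}
\begin{proof}
Take $\Delta\in\mathsf{GapL}$ for $L$ as in Section~\ref{sec:prelim}, and a polynomial $t=t(n)$ with $|\Delta(x)|\le2^t$. The function
\[
f(x,z)=\prod_{i=0}^{t}\bigl(2^i+(2z-1)\Delta(x)\bigr)^n
\]
is in $\mathsf{GapL}$. Its $i$-th factor is $(2^i+|\Delta|)^n$ for $z=z^*$, and $(2^i-|\Delta|)^n$ otherwise. The ratio $\bigl|2^i-|\Delta|\bigr|/(2^i+|\Delta|)$ is always at most $1$, and it is at most $1/3$ when $2^i\le|\Delta|<2^{i+1}$. Thus
\begin{equation}\label{eq:ratio}
f(x,z^*)\ge1,\qquad |f(x,1-z^*)|\le3^{-n}f(x,z^*).
\end{equation}

Take an NTM for $f$ with at most binary branching and time bound $T\ge1$. Encode its configurations, which include $z$, by $\ell=O(\log n)$ bits, and add a dead configuration $\bot$. For a bit $\beta$, let $\mathrm{next}(c,\beta)$ be the $\beta$-th successor of $c$. For halting $c$, let $\mathrm{next}(c,0)=c$. In all remaining cases the value is $\bot$. Let $\mathrm{sgn}(c)$ be $1$ for accepting $c$, $-1$ for rejecting $c$, and $0$ otherwise. Then $f(x,z)$ is the sum, over all sequences of $T$ bits, of the sign of the configuration reached.

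To \emph{erase} a qubit means to apply $H$ and project onto $\ket0$. This maps both basis states to $2^{-1/2}\ket0$. Consider the following procedure on two $\ell$-qubit registers $\mathsf W,\mathsf W'$, a coin qubit and a flag qubit, all initially zero.
\begin{enumerate}
\item Controlled on the value $z$ of $o$, write the initial configuration into $\mathsf W$.
\item Repeat $T$ times: apply $H$ to the coin, add $\mathrm{next}(\mathsf W,\text{coin})$ to $\mathsf W'$ bitwise, erase the coin and $\mathsf W$, and swap $\mathsf W$ with $\mathsf W'$.
\item Multiply by $-1$ if $\mathrm{sgn}(\mathsf W)=-1$. Flip the flag if $\mathrm{sgn}(\mathsf W)=0$, and project the flag onto $\ket0$. Erase $\mathsf W$.
\end{enumerate}
The result is $2^{-N/2}f(x,z)$ times the all-zero state, where $N=T(\ell+2)+\ell$. Each classical operation is a polynomial-size table, computable in logarithmic space. We implement it row by row with multiply controlled NOT gates, reserving one work qubit to be borrowed. Signs are produced by $HXH$.

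We remove the projections as in \cite{Tan22}. If there are $J$ of them, add a counter of $\lceil\log_2(J+1)\rceil$ qubits, and replace each projection of a qubit by an increment controlled on that qubit. The counter never wraps around, so the final component with counter zero is the result of the procedure. After padding with idle qubits, this gives $V$ with $\alpha_z=2^{-N/2}f(x,z)$.

Since $|f|\le2^T$ and $N\ge3T$, we have $\alpha_z^2\le1/2$. The other bounds follow from \eqref{eq:ratio} whenever $9^{-n}\le2^{-m-12}$, which holds for all large $n$. For the finitely many remaining inputs, apply the same construction to the hard-wired function with $f(x,z^*)=1$ and $f(x,1-z^*)=0$.
\end{proof}

Add a qubit $p$, and let $M$ be the gate that flips $p$ exactly when the work register is $0^m$. The \emph{ideal circuit} is
\[
C=(MVMV^\dagger)^2\,H_o ,
\]
where $H_o$ is a Hadamard gate on $o$.

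\begin{lemma}\label{lem:form}
We have $C=(I+\proj{-}_p\otimes D)\,H_o$, where $D=\sum_z\proj z_o\otimes D_z$ and
\[
8\alpha_z^2\,\proj{0^m}\;\preceq\;D_z^\dagger D_z\;\preceq\;16\alpha_z^2\,I .
\]
\end{lemma}
\begin{proof}
Since $X=I-2\proj-$, we have $M=I-2\proj-_p\otimes\proj{0^m}$. When $p$ is in $\ket+$, the operator $(MVMV^\dagger)^2$ is therefore the identity. When $p$ is in $\ket-$ and $o$ is in $\ket z$, it acts as $(RR')^2$, where
\[
R=I-2\proj{0^m},\qquad R'=I-2\proj u,\qquad \ket u=V_z\ket{0^m}.
\]
Hence
\[
D_z=(RR')^2-I=RR'(RR'-R'R)=4\alpha_z\,RR'\bigl(\ket{0^m}\bra u-\ket u\bra{0^m}\bigr).
\]
Write $\ket u=\alpha_z\ket{0^m}+\sqrt{1-\alpha_z^2}\,\ket{u'}$ with $\ket{u'}$ a unit vector orthogonal to $\ket{0^m}$. Then
\[
D_z^\dagger D_z=16\alpha_z^2(1-\alpha_z^2)\bigl(\proj{0^m}+\proj{u'}\bigr),
\]
and the claim follows from $\alpha_z^2\le1/2$.
\end{proof}

\subsection{A compiler for unknown gates}\label{sub:compiler}

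Divide the qubits into \emph{blocks} of $k$ qubits. This subsection proves the following statement, which does not involve post-selection.

\begin{theorem}\label{thm:compiler}
Let $G$ be universal and let $0<\delta\le1$. There are $\eta_0>0$ and a deterministic algorithm with the following properties. The input is an integer $b\ge1$ in unary and a circuit $K$ on $B$ blocks with $S$ gates, each of which is $\CS^{\pm1}$ or a one- or two-qubit Clifford gate. The algorithm uses space $O(\log(BSb))$ and prints a circuit over $G$, on the same qubits, with $S\cdot(b+\log S)^{O(1)}$ gates. For every $\eta_0$-miscalibration there are $k$-qubit unitaries $v_1,\dots,v_B$ with $d(v_a,I)\le\delta$ such that the executed unitary $\widetilde K$ satisfies
\[
d\bigl(\widetilde K,\;FKF^\dagger\bigr)\le2^{-b},\qquad F=v_1\otimes\dots\otimes v_B .
\]
\end{theorem}

\paragraph{Notation.}
Let $j\in\{k,2k\}$. We work in $\PU(2^j)$. There the Pauli group $\cP_j$ is an abelian group of order $4^j$ with $Q^{-1}=Q$ for all $Q$, and its normalizer, the Clifford group, is finite. Let $\cA_j$ consist of the Clifford group together with the gates $\CS^{\pm1}$ on all pairs of qubits. This set is finite and closed under inverses. If $g=\CS^{\pm1}$ and $Q\in\cP_j$, then $gQg^{-1}$ is a Clifford gate. Indeed, $\CS$ commutes with the diagonal Pauli gates, and $X_1\,\CS\,X_1\,\CS^{-1}$ is the diagonal Clifford gate with entries $i^{x_2}(-1)^{x_1x_2}$; the other cases are symmetric.

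A map $\varphi:\cA_j\to\PU(2^j)$ is an \emph{$\varepsilon$-table in frame $v$} if $d(\varphi(g),vgv^\dagger)\le\varepsilon$ for all $g$. A \emph{word} is a fixed product of letters from $\cA_j$, and possibly of further variables. It is evaluated by substituting $\varphi(g)$ for each letter $g$. A \emph{signed word} may also contain inverses of the substituted values. Evaluation commutes with conjugation, so in the proofs we may assume that the frame is $I$.

In Lemmas~\ref{lem:inverse}--\ref{lem:others}, all words and all hidden constants depend only on $k$, and $\varepsilon$ is at most a constant that depends only on $k$. We write $U\doteq U'$ if $d(U,U')=O(\varepsilon^2)$. In a word, each factor may be replaced by a $\doteq$-equal one.

Let $\mathfrak{su}$ be the space of traceless anti-Hermitian matrices, and let $\Ad_U(E)=UEU^\dagger$. Every element within $O(\varepsilon)$ of $I$ equals $e^E$ for some $E\in\mathfrak{su}$ of norm $O(\varepsilon)$. For such $E,E'$, and for $d(U,U')=O(\varepsilon)$, we have
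\begin{equation}\label{eq:first}
e^Ee^{E'}\doteq e^{E+E'},\qquad U'e^EU'^{-1}\doteq e^{\Ad_U(E)} .
\end{equation}
The matrices $iP$, for Hermitian Pauli matrices $P\ne I$, form an orthogonal basis of $\mathfrak{su}$ with elements of equal length. In this basis $\Ad_Q$ is diagonal for $Q\in\cP_j$. Its entry $\chi_P(Q)$ is $1$ or $-1$ according to whether $P$ and $Q$ commute or anticommute. The $\chi_P$ are distinct nontrivial characters of $\cP_j$, so
\begin{equation}\label{eq:twirl}
\sum_{Q\in\cP_j}\Ad_Q=0,\qquad \sum_{Q\in\cP_j}\chi_P(Q)\,\Ad_Q=4^j\,\Pi_P ,
\end{equation}
where $\Pi_P$ is the projection onto the coordinate $P$.

\paragraph{Inverses and averages.}
The first lemma allows us to turn signed words into words.

\begin{lemma}[cf.\ \cite{BG21}]\label{lem:inverse}
For each $g\in\cA_j$ there is a word whose value on every $O(\varepsilon)$-table $\varphi$ is $\doteq\varphi(g)^{-1}$.
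\end{lemma}
\begin{proof}
Let $\bar g\in\cA_j$ be the ideal inverse of $g$. Form a directed multigraph on the vertex set $\cP_j$. For all $P,Q\in\cP_j$ it has an edge from $P$ to $PQ$, labelled by the letter $Q$. At each vertex it also has a loop labelled by the two-letter word $\bar g\,g$. The graph is connected and all in-degrees equal all out-degrees. It therefore has an Euler circuit that starts at $I$ and ends with the loop $\bar g\,g$ at $I$. Let $w$ be the concatenation of the labels along this circuit.

Each label $\lambda$ evaluates to $e^{E_\lambda}q_\lambda$, where $q_\lambda\in\cP_j$ is its ideal value and $\|E_\lambda\|=O(\varepsilon)$. Move all the factors $q_\lambda$ to the right, where they multiply to $I$. The edge with tail $P$ and label $\lambda$ then contributes $e^{\Ad_P(E_\lambda)}$. Each pair $(P,\lambda)$ occurs once, so \eqref{eq:first} and \eqref{eq:twirl} give
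\[
w(\varphi)\doteq\exp\Bigl(\sum_\lambda\sum_{P}\Ad_P(E_\lambda)\Bigr)=I .
\]
The last letter of $w$ is $g$. Deleting it gives the required word.
\end{proof}

Multiplying gates adds their errors to first order. To average errors we must also divide them, which the next lemma achieves by conjugation.

\begin{lemma}\label{lem:average}
There is a signed word $\mathrm{Av}$, in the letters of $\cA_j$ and variables $(Y_Q)_{Q\in\cP_j}$, with the following property. Suppose that $\varphi$ is an $O(\varepsilon)$-table in frame $I$, and that $Y_Q\doteq e^{E_Q}Y$ for a unitary $Y$ and elements $E_Q\in\mathfrak{su}$ of norm $O(\varepsilon)$. Then
\[
\mathrm{Av}\doteq\exp\Bigl(4^{-j}\sum_QE_Q\Bigr)\,Y .
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group generated by $\cA_j$, and let $\cR$ be the ring of integer linear combinations of the maps $\Ad_\gamma$, $\gamma\in\Gamma$, on $\mathfrak{su}$. We claim that $\frac12\mathrm{Id}\in\cR$.

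In the Pauli basis, each $\Ad_\gamma$ is a real orthogonal matrix. Clifford gates give signed permutation matrices, and they act transitively on the coordinates. For $g=\CS^{\pm1}$, the entries $2^{-j}\tr(PgP'g^\dagger)$ lie in $2^{-j}\mathbb Z$. So all entries of all $\Ad_\gamma$ lie in $\mathbb Z[1/2]$.

The two-qubit gate $(H\otimes H)\,\CS$ has trace $(-1+i)/2$, whose squared modulus is $1/2$. If this gate had finite order up to phase, that squared modulus would be a sum of roots of unity, and hence an algebraic integer. Thus $\Gamma$ is infinite. Now $\Ad$ is injective on $\PU(2^j)$, and only finitely many orthogonal matrices have a given common denominator. Hence some $\Ad_\gamma$ has an entry $a/2^h$, in a position $(P,P')$, with $a$ odd and $h\ge4j+1$.

By \eqref{eq:twirl}, $\cR$ contains $16^j\,\Pi_P\Ad_\gamma\Pi_{P'}$. The only nonzero entry of this matrix is $a2^{4j-h}$. Multiplying on both sides by Clifford gates moves this entry to any diagonal position, up to sign. Summing over the positions with the appropriate signs gives $a2^{4j-h}\,\mathrm{Id}\in\cR$. Multiplying by the integer $2^{h-4j-1}$ and subtracting $\frac{a-1}2\mathrm{Id}$ proves the claim.

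As $\cR$ is a ring, we can now write $4^{-j}\mathrm{Id}=\sum_t\sigma_t\Ad_{\gamma_t}$, a finite sum with $\sigma_t=\pm1$ and with each $\gamma_t$ given by a word. Define
\[
A=\prod_Q\bigl(Y_QY_I^{-1}\bigr),\qquad
\mathrm{Av}=\Bigl(\prod_t\gamma_t(\varphi)\,A^{\sigma_t}\,\gamma_t(\varphi)^{-1}\Bigr)Y_I .
\]
By \eqref{eq:first}, $A\doteq e^E$ with $E=\sum_Q(E_Q-E_I)$. Each $\gamma_t(\varphi)$ is within $O(\varepsilon)$ of $\gamma_t$, so \eqref{eq:first} also gives $\mathrm{Av}\doteq\exp(4^{-j}E+E_I)\,Y$. Finally, $4^{-j}E+E_I=4^{-j}\sum_QE_Q$.
\end{proof}

\paragraph{Squaring the error.}
We correct the Pauli gates first. This is the only step that changes the frame.

\begin{lemma}\label{lem:pauli}
There are words $(\widehat P)_{P\in\cP_k}$ over $\cA_k$ such that, for every $\varepsilon$-table $\varphi$ in a frame $v$, there is a frame $v'$ with $d(v,v')=O(\varepsilon)$ and $\widehat P(\varphi)\doteq v'Pv'^\dagger$ for all $P\in\cP_k$.
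\end{lemma}
\begin{proof}
Assume $v=I$. Write $\varphi(Q)=e^{E_Q}Q$, and let $\bar E=4^{-k}\sum_QE_Q$. For fixed $P$, put
\[
Y_Q=\varphi(PQ)\,\varphi(Q)^{-1}=e^{E_{PQ}}\,P\,e^{-E_Q}\doteq\exp\bigl(E_{PQ}-\Ad_P(E_Q)\bigr)P .
\]
As $Q$ runs over $\cP_k$, so does $PQ$. Lemma~\ref{lem:average} therefore gives
\[
\mathrm{Av}\doteq\exp\bigl(\bar E-\Ad_P(\bar E)\bigr)P\doteq e^{\bar E}Pe^{-\bar E}.
\]
The frame $v'=e^{\bar E}$ does not depend on $P$. Removing the inverses by Lemma~\ref{lem:inverse} yields $\widehat P$.
\end{proof}

Accurate Pauli gates then determine all the other gates, in the same frame.

\begin{lemma}\label{lem:others}
For each $g\in\cA_j$ there is a word $w_g$, in the letters of $\cA_j$ and variables $(U_Q)_{Q\in\cP_j}$, with the following property. If $\varphi$ is an $O(\varepsilon)$-table in frame $v$ and $U_Q\doteq vQv^\dagger$ for all $Q$, then $w_g\doteq vgv^\dagger$.
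\end{lemma}
\begin{proof}
Assume $v=I$. We treat the Clifford gates first and the gates $\CS^{\pm1}$ afterwards. In both cases we already have, for every $Q\in\cP_j$, a word $U'_Q\doteq gQg^{-1}$. In the first case it is the variable $U_{gQg^{-1}}$. In the second case it is the word constructed for the Clifford gate $gQg^{-1}$.

Write $\varphi(g)=ge^E$ and put
\[
Y_Q=U'_Q\,\varphi(g)\,U_Q\doteq gQ\,e^E\,Q^{-1}=\exp\bigl(\Ad_g\Ad_Q(E)\bigr)\,g .
\]
By \eqref{eq:twirl}, the exponents sum to zero. Hence $\mathrm{Av}\doteq g$ by Lemma~\ref{lem:average}. To obtain $w_g$, remove the inverses of letters by Lemma~\ref{lem:inverse}, and replace each $U_Q^{-1}$ by $U_Q$, which is $\doteq U_Q^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compiler}]
For each level $r\ge0$ we define circuits over $G$. There is one for every block $a$ and every $g\in\cA_k$, acting on block $a$. There is also one for every pair of blocks $a<a'$ and every $g\in\cA_{2k}$, acting on these two blocks. Fix a miscalibration. Because it is static, each of these circuits executes the same unitary every time it is used, so the level-$r$ circuits define one table per block and one per pair. We maintain the following invariant, for some frames $v_a^{(r)}$.
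\begin{quote}
The table of each block $a$ is an $\varepsilon_r$-table in frame $v^{(r)}_a$, and the table of each pair $(a,a')$ is an $\varepsilon_r$-table in frame $v^{(r)}_a\otimes v^{(r)}_{a'}$.
\end{quote}

\emph{Level $0$.} The constant $\varepsilon_0$ is chosen below and depends only on $k$ and $\delta$. By universality, each element of $\cA_k$ and of $\cA_{2k}$ is within $\varepsilon_0/2$ of a circuit over $G$. Fix these finitely many circuits, and let $\Lambda_0\ge1$ bound their lengths. For $\eta_0=\varepsilon_0/(2\Lambda_0)$, the invariant holds under every $\eta_0$-miscalibration, with $v_a^{(0)}=I$.

\emph{From level $r$ to level $r+1$.} Let $\widehat Q_a$ be the circuit obtained by substituting the level-$r$ circuits of block $a$ into the word $\widehat Q$ of Lemma~\ref{lem:pauli}. Let $v_a^{(r+1)}$ be the frame given by that lemma. The level-$(r+1)$ circuit for $g$ is the word $w_g$ of Lemma~\ref{lem:others}, with the following substitutions.
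\begin{itemize}
\item On a block $a$, the letters are the level-$r$ circuits of $a$, and $U_Q=\widehat Q_a$.
\item On a pair $(a,a')$, the letters are the level-$r$ circuits of the pair, and $U_{Q\otimes Q'}=\widehat Q_a\,\widehat{Q'}_{a'}$.
\end{itemize}
Each frame has moved by $O(\varepsilon_r)$, so the level-$r$ tables are $O(\varepsilon_r)$-tables in the new frames. The circuits $\widehat Q_a$ and $\widehat{Q'}_{a'}$ act on different blocks, so their product is within $O(\varepsilon_r^2)$ of $Q\otimes Q'$ in the frame $v_a^{(r+1)}\otimes v_{a'}^{(r+1)}$. Thus Lemma~\ref{lem:others} applies in both cases. Consequently there are constants $c\ge1$ and $\varepsilon_*>0$, depending only on $k$, such that for $\varepsilon_r\le\varepsilon_*$ the invariant holds at level $r+1$ with
\[
\varepsilon_{r+1}=c\,\varepsilon_r^2,\qquad d\bigl(v_a^{(r+1)},v_a^{(r)}\bigr)\le c\,\varepsilon_r .
\]
Choose $\varepsilon_0=\min\{\varepsilon_*,\delta/(2c)\}$. Then $\varepsilon_r$ decreases and $c\,\varepsilon_r\le(\delta/2)^{2^r}$. Therefore $\varepsilon_r\le2^{-2^r}$ and $d(v_a^{(r)},I)\le\delta$ for all $r$.

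\emph{The algorithm.} Let $r=\lceil\log_2(b+\lceil\log_2S\rceil)\rceil$. Each gate of $K$ acts on one or two blocks, and we replace it by its level-$r$ circuit. All these circuits approximate their gates in the same frame $F=\bigotimes_av_a^{(r)}$, so the total error is at most $S\,2^{-2^r}\le2^{-b}$.

Each circuit at a positive level is a concatenation of at most $\Lambda$ circuits of the previous level, for a constant $\Lambda$. One gate therefore expands into at most $\Lambda_0\Lambda^r=(b+\log S)^{O(1)}$ gates. The words and the level-$0$ circuits form a finite list that is built into the algorithm. A depth-first traversal of the expansion stores the position in $K$, two block names, and $O(1)$ bits for each of the $r$ levels. This takes space $O(\log(BSb))$.
\end{proof}

\subsection{Reading the answer in an unknown frame}\label{sub:analysis}

We now complete the proof of Theorem~\ref{thm:lower}. Let $p$ be the first qubit of block $1$, let $o$ be the first qubit of block $2$, and let the work register fill blocks $3,\dots,B$. The remaining qubits of blocks $1$ and $2$ are idle, and $M$ borrows one of them. Write $C$ exactly over Clifford gates and $\CS^{\pm1}$, and compile it by Theorem~\ref{thm:compiler} with
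\[
\delta=1/20,\qquad b=m+N+10 .
\]
The circuit $Q_x$ applies the compiled gates, post-selects $p$, and outputs $o$. This is a logarithmic-space family, and $\eta_0$ depends only on $G$.

Fix an $\eta_0$-miscalibration and the corresponding frame $F=v_1\otimes F'$, where $F'=v_2\otimes\dots\otimes v_B$. Choose phases so that $\|v_a-I\|\le\delta$. The initial state is $\proj0_p\otimes\rho_1\otimes\rho'$, where $\rho_1$ is the state of the rest of block $1$. Either $\rho_1$ and $\rho'$ are both all-zero states, or both are maximally mixed. We first analyze the unitary $FCF^\dagger$.

\paragraph{The post-selection.}
By Lemma~\ref{lem:form}, $C=H_o+\proj-_p\otimes DH_o$. The first term acts as the identity on block $1$, and it still does after conjugation by $F$. It therefore contributes nothing to the outcome $p=1$, and
\[
\bra1_p\,FCF^\dagger\,\ket0_p=\Theta\otimes F'DH_oF'^\dagger,
\qquad
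\Theta=\bra1_p\,v_1\bigl(\proj-\otimes I\bigr)v_1^\dagger\,\ket0_p .
\]
Since $\|\Theta+\frac12I\|\le2\delta$, we have $\theta:=\tr(\Theta\rho_1\Theta^\dagger)\ge(2/5)^2$. Define
\[
\sigma=H_oF'^\dagger\rho'F'H_o,\qquad
\omega_z=\tr\bigl(\sigma\,(\proj z_o\otimes D_z^\dagger D_z)\bigr).
\]
The post-selection succeeds with probability $q=\theta(\omega_0+\omega_1)$.

Measuring $o$ and the work register in the state $\sigma$ gives $(z^*,0^m)$ with probability at least $2^{-m-2}$. For maximally mixed $\rho'$, the probability is $2^{-m-1}$. For the all-zero state it is a product over the blocks. Block $2$ contributes at least $(1/\sqrt2-\delta)^2\ge1/4$, and each of the $m/k$ work blocks contributes at least $(1-\delta)^2\ge1/2$. Lemmas~\ref{lem:amplitudes} and~\ref{lem:form} now give
\[
\omega_{z^*}\ge2^{1-m}\alpha_{z^*}^2,\qquad
\omega_{1-z^*}\le16\,\alpha_{1-z^*}^2\le2^{-9}\,\omega_{z^*},\qquad
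q\ge2^{-m-N-2}.
\]

\paragraph{The output.}
Conditioned on $p=1$, blocks $2,\dots,B$ are in the state $F'\xi F'^\dagger$, where $\xi=D\sigma D^\dagger/(\omega_0+\omega_1)$. In the state $\xi$, the qubit $o$ has the wrong value with probability $\omega_{1-z^*}/(\omega_0+\omega_1)\le2^{-9}$. Of the factors of $F'$, only $v_2$ affects the measurement of $o$, and it changes this probability by at most $2\delta=1/10$.

Finally, the executed unitary is within $2^{-b}$ of $FCF^\dagger$. This changes the probability of each event by at most $2^{1-b}\le q/128$. Hence $Q_x$ passes the post-selection with probability at least $127q/128\ge2^{-\mathrm{poly}(n)}$, and its conditional error is at most
\[
\frac{2^{-9}+1/10+1/128}{127/128}<\frac18 .
\]
This proves Theorem~\ref{thm:lower}, and with it the Main Theorem. \qed

\subsection{Additional results}

The identity extends to the space bounds considered in \cite{Tan22}. Let $\mathsf{PrSPACE}(s)$ denote unbounded-error probabilistic space $O(s)$.

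\begin{corollary}
Let $s(n)\ge\log n$ be space-constructible. The Main Theorem remains true, with the same $\eta_0$, when $\PL$ is replaced by $\mathsf{PrSPACE}(s)$ and the circuits have $O(s)$ qubits and are generated in space $O(s)$.
\end{corollary}
\begin{proof}
A language $L$ belongs to one of these classes for the bound $s$ exactly when the padded language $\{x10^{2^{s(|x|)}}:x\in L\}$ belongs to the corresponding logarithmic-space class.
\end{proof}

It was also shown in \cite{LNY21} that bounded-error quantum logarithmic space contains $\PL$ when exponential time is allowed. This too holds with miscalibrated gates.

\begin{corollary}
Every language in $\PL$ is decided with bounded error and without post-selection, in logarithmic space and expected time $2^{\mathrm{poly}(n)}$, using $\eta_0$-miscalibrated gates from $G$.
\end{corollary}
\begin{proof}
Run $Q_x$, preparing the same qubits afresh each time, until $p$ is measured as $1$, and then return $o$. Each run stops with probability at least $2^{-\mathrm{poly}(n)}$, and a run that stops errs with probability at most $1/8$.
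\end{proof}

\section{Related Results}\label{sec:related}

We close with two limits on further improvement. Both use the rotation $R_\vartheta=e^{i\vartheta X}$ with $0<\vartheta\le1$. It satisfies $\|R_\vartheta-I\|\le\vartheta$ and, for each bit $z$,
\begin{equation}\label{eq:rotation}
\proj z+R_\vartheta^\dagger\proj zR_\vartheta\succeq(1-\cos\vartheta)\,I ,
\end{equation}
because the two unit vectors involved have inner product $\cos\vartheta$.

The first result shows that the errors must be static, unless $\PL=\mathsf{BQL}$. It allows any number of post-selections at the end of the circuit.

\begin{theorem}
Let $\eta>0$. Consider a logarithmic-space family over $G$ whose qubits start in $\ket0$ and whose measurements and post-selections all follow the last gate. Suppose that it decides $L$ even when each occurrence of a gate is separately replaced by an arbitrary unitary within distance $\eta$. Then $L\in\mathsf{BQL}$.
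\end{theorem}
\begin{proof}
Replace the gates by algebraic ones within distance $\eta/2$. Let $h$ be the largest arity in $G$, and choose $\vartheta\le\eta/(2h)$ so that $R_\vartheta$ has algebraic entries. Every post-selected qubit is touched by some gate, since otherwise its post-selection would never succeed. For each such qubit independently, with probability $1/2$, insert $R_\vartheta$ after the last gate that touches it.

Every outcome of these random choices is an allowed pattern of errors. So the mixture is also correct with conditional probability at least $2/3$. By \eqref{eq:rotation}, its post-selections all succeed with probability at least $((1-\cos\vartheta)/2)^{O(\log n)}=1/\mathrm{poly}(n)$. A QTM can therefore repeat the circuit polynomially many times and return the majority of the successful runs.
\end{proof}

With exact gates, the error can be made exponentially small~\cite{Tan22}. A machine with classical control achieves this under miscalibration as well, by taking the majority of several post-selected runs of $Q_x$. For a single one-clean-qubit circuit, however, a constant error as in Theorem~\ref{thm:lower} is unavoidable.

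\begin{theorem}
Let $0<\eta\le1$. Every one-clean-qubit circuit whose post-selection succeeds with positive probability has conditional error at least $(1-\cos(\eta/2))/2$ under some $\eta$-miscalibration.
\end{theorem}
\begin{proof}
Conjugating every gate by $R_{\eta/2}$ on the output qubit is an $\eta$-miscalibration. The output qubit starts maximally mixed, so the only effect is to rotate it by $R_{\eta/2}$ just before it is measured. By \eqref{eq:rotation}, the conditional errors with and without this miscalibration sum to at least $1-\cos(\eta/2)$.
\end{proof}

We do not know the power of post-selected quantum logarithmic space when the errors vary in time and intermediate post-selections are allowed.

\end{document}
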